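\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Equidistribution of Zeros of Random Polynomials\\ with Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the zeros of $P_n(z)=\sum_{k=0}^n A_kB_k(z)$, where $\{A_k\}_{k=0}^\infty$ is a stationary ergodic sequence with $\E[\log^+|A_0|]<\infty$. Let $\{B_k\}_{k=0}^\infty$ be the Szeg\H{o}, Bergman or Faber polynomials of a Jordan domain with rectifiable boundary. We prove that the zero counting measures converge almost surely to the equilibrium measure whenever the coefficient sequence has positive entropy. No mixing or small ball assumption is made. The entropy condition is not needed for analytic boundaries, but it cannot be omitted for piecewise analytic ones. For arbitrary compact sets and asymptotically minimal bases, we obtain the same conclusion when $A_0$ is not determined by the later coefficients.
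\end{abstract}

\section{Introduction}

Under weak assumptions on the random coefficients, most zeros of $\sum_{k=0}^n A_kz^k$ lie near the unit circle $\T$ and have uniformly spread arguments. The book \cite{BR} gives an account of the classical work on this subject. If $Z_1,Z_2,\ldots$ are the zeros of a polynomial $P_n\not\equiv0$ of degree at most $n$, listed with multiplicities, then its \emph{zero counting measure} is
\[
\tau_n=\frac1n\sum_k\delta_{Z_k}.
\]
Call the coefficients \emph{non-trivial} if $\P(A_0=0)<1$. For non-trivial i.i.d.\ coefficients, Ibragimov and Zaporozhets \cite{IZ} showed that $\tau_n$ converges weakly to the normalized arclength $\mu_\T$ almost surely (a.s.) exactly when $\E[\log^+|A_0|]<\infty$.

When the monomials are replaced by a basis attached to a compact set $E$, the expected limit is the equilibrium measure $\mu_E$; see Shiffman and Zelditch \cite{SZ}, Bloom \cite{Bl} and Pritsker \cite{Pr}. Pritsker and Ramachandran \cite{PR1} extended the Ibragimov--Zaporozhets criterion to the Szeg\H{o}, Bergman and Faber polynomials of a Jordan domain with analytic boundary. They treated $C^{2,\alpha}$ boundaries and centered coefficients of finite variance in \cite{PR2}. After the work of Bloom and Dauvergne \cite{BD}, Dauvergne \cite{Da} established the criterion for every compact set of positive capacity, every asymptotically minimal basis, and all non-constant i.i.d.\ coefficients. Convergence in probability for varying weights is proved in \cite{BDL}.

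These criteria all require independence. Dependent coefficients are admitted by Hughes and Nikeghbali \cite{HN} for the monomials, and in some results of \cite{Pr}, at the price of assumptions on the small values of individual coefficients. Our purpose is to remove independence without any such assumption. We work with stationary ergodic sequences, and the hypothesis that takes the place of independence is positivity of the entropy. For an i.i.d.\ sequence, this only says that $A_0$ is not constant.

Here is an outline of the argument for a Jordan domain $G$. If the zeros fail to equidistribute, then along a subsequence $P_n$ is exponentially smaller than it should be, either outside $G$ or inside $G$. As in \cite{PR1}, the first possibility produces Hadamard--Ostrowski gaps in the coefficients, and the ergodic theorem rules these out. The second one places $(A_0,\ldots,A_n)$ exponentially close to a fixed subspace of codimension about $\delta n$. The small ball estimates used in \cite{Da} are not available to exclude this. Indeed, a sequence of positive entropy may well lie that close to such a subspace, as a Gaussian sequence with spectral density supported on an arc does. We therefore study the particular subspace that occurs. The projection onto its orthogonal complement turns out to be asymptotically shift invariant, and its spectral distribution is given by the interior harmonic measure. For a rectifiable boundary, this measure charges almost every frequency. Using the weak Pinsker theorem of Austin \cite{Au}, we show that no such projection can nearly annihilate a sequence of positive entropy.

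\section{Equidistribution of Zeros for Stationary Coefficients}

Let $B_k(z)=\sum_{j=0}^kb_{j,k}z^j$ with $b_{k,k}\ne0$, and let
\[
P_n(z)=\sum_{k=0}^nA_kB_k(z).
\]
For a compact set $E\subset\C$ of positive capacity, $\Omega$ is the unbounded component of $\overline\C\setminus E$, and
\[
g(z)=\int\log|z-t|\,d\mu_E(t)-\log\capa(E),\qquad z\in\C.
\]
Thus $g\ge0$ is the Green function in $\Omega$, and $g$ vanishes on $\C\setminus\Omega$ apart from a polar subset of $\partial\Omega$, see \cite{Ra}. We write $\|\cdot\|_K$ for the supremum norm on $K$.

Suppose that $E=\overline G$, where $G$ is a Jordan domain with boundary $L$. Let $\Phi$ map $\Omega$ conformally onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. The Faber polynomial $F_k$ is the polynomial part of $\Phi^k$. A finite positive measure $\mu$ on $E$ is a Bernstein--Markov measure if $\|p\|_E\le e^{o(n)}\|p\|_{L^2(\mu)}$ uniformly over polynomials of degree at most $n$. We call a basis \emph{admissible} if it consists either of the Faber polynomials, or of the orthonormal polynomials (with $b_{k,k}>0$) of a Bernstein--Markov measure. Area measure on $G$ is a Bernstein--Markov measure, and so is arclength on a rectifiable $L$. This follows from the boundedness of point evaluations in $G$ and the Bernstein--Walsh inequality. Hence the Bergman and Szeg\H{o} bases are admissible.

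The \emph{entropy} of a stationary sequence $\{A_k\}_{k=0}^\infty$ is the Kolmogorov--Sinai entropy of its shift. It is positive precisely when, for some finite-valued Borel function $f$ on $\C$, the variable $f(A_0)$ is not a function of $f(A_1),f(A_2),\ldots$. By the first Borel--Cantelli lemma, $\E[\log^+|A_0|]<\infty$ implies
\begin{equation}\label{growth}
\limsup_{n\to\infty}|A_n|^{1/n}\le1\quad\text{a.s.}
\end{equation}
For the converse statements only, we assume that there is a constant $C\ge1$ with
\begin{equation}\label{quasi}
\P(|A_j|>s,\ |A_k|>t)\le C\,\P(|A_0|>s)\,\P(|A_0|>t),\qquad j\ne k,\quad s,t\ge1.
\end{equation}
This holds, for instance, for pairwise independent coefficients.

\begin{theorem}\label{thm1}
Let $E$ be the closure of a Jordan domain with rectifiable boundary, and let $\{B_k\}_{k=0}^\infty$ be the Szeg\H{o}, Bergman or Faber polynomials, or any other admissible basis. Let $\{A_k\}_{k=0}^\infty$ be a stationary ergodic sequence of complex random variables with positive entropy. If $\E[\log^+|A_0|]<\infty$, or more generally if \eqref{growth} holds, then $\tau_n\stackrel{w}{\to}\mu_E$ a.s. Under \eqref{quasi}, the condition $\E[\log^+|A_0|]<\infty$ is also necessary for this convergence.
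\end{theorem}

Every non-constant sequence of the form $A_k=f(\ldots,\xi_{k-1},\xi_k,\xi_{k+1},\ldots)$, with $\xi_k$ i.i.d.\ and $f$ measurable, is ergodic and has positive entropy. The theorem also covers sequences in which a single term determines all the others, such as the values of an injective function along a random orbit of a hyperbolic toral automorphism.

Some condition like \eqref{quasi} is needed for the converse. Let $\log A_k$ be the time since the last renewal in a stationary renewal process on $\Z$ whose waiting times have finite mean and infinite variance. This sequence has positive entropy and satisfies \eqref{growth}, although $\E[\log^+|A_0|]=\infty$.

A stronger form of randomness allows us to drop all geometric assumptions. Consider the bases that satisfy
\begin{equation}\label{minimal}
\lim_{k\to\infty}|b_{k,k}|^{1/k}=\frac1{\capa(E)}\quad\text{and}\quad
\limsup_{k\to\infty}|B_k(z_k)|^{1/k}\le e^{g(z)}\ \text{ whenever } z_k\to z\in\C.
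\end{equation}
They include the orthonormal polynomials of all regular measures and the other asymptotically minimal bases of \cite{Da}, see \cite[Sections 3.2 and 3.4]{ST}.

\begin{theorem}\label{thm2}
Let $E\subset\C$ be any compact set of positive capacity, and let $\{B_k\}_{k=0}^\infty$ satisfy \eqref{minimal}. Let $\{A_k\}_{k=0}^\infty$ be stationary and ergodic, and assume that $A_0$ is not a.s.\ equal to a measurable function of $A_1,A_2,\ldots$. Then all conclusions of Theorem \ref{thm1} hold.
\end{theorem}

The assumption on $A_0$ is satisfied by all non-constant strongly mixing sequences, with no rate of mixing, and by all finite-valued sequences of positive entropy. For i.i.d.\ coefficients, Theorem \ref{thm2} is the almost sure criterion of \cite{Da}.

For some domains, ergodicity alone is enough. From now on we translate a Jordan domain $G$ so that $0\in G$, and we denote its harmonic measure at $0$ by $\omega$.

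\begin{theorem}\label{thm3}
Let $E$ be the closure of a Jordan domain $G$ with boundary $L$, and let $\{A_k\}_{k=0}^\infty$ be any non-trivial stationary ergodic sequence.\\
\textup{(i)} If $L$ is analytic, and the basis is that of Szeg\H{o}, Bergman or Faber, then $\tau_n\stackrel{w}{\to}\mu_E$ a.s.\ if and only if \eqref{growth} holds.\\
\textup{(ii)} If there is no $\delta>0$ with $\delta\omega\le\mu_E$, and the basis is admissible, then \eqref{growth} implies that $\tau_n\stackrel{w}{\to}\mu_E$ a.s.
\end{theorem}

Part (i) contains the main theorem of \cite{PR1}. Part (ii) applies, for example, to non-convex polygons. It rests on a balayage argument of the kind used by Saff and Stylianopoulos \cite{SS}.

One would like to have the conclusion of Theorem \ref{thm1} for all non-trivial stationary ergodic sequences, as in the analytic case. This is false.

\begin{proposition}\label{prop4}
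Let $G$ be the interior of the deltoid $L=\{w+1/(2w^2):|w|=1\}$, and let $P_n=\sum_{k=0}^nF_k$. Then no subsequence of $\tau_n$ converges to $\mu_E$. For the Faber basis of a suitably rotated deltoid, the same holds with stationary ergodic coefficients that are uniformly distributed on $\T$.
\end{proposition}

In particular, the theorem of \cite{PR1}, which allows constant coefficients, does not extend to piecewise analytic curves. We do not know whether similar examples exist for the Szeg\H{o} or Bergman basis.

Rectifiability enters the proof of Theorem \ref{thm1} only through the relation $\mu_E\ll\omega$. In view of Theorem \ref{thm3}(ii), the only Jordan domains for which we leave the positive entropy case open are those where $\omega$ has a bounded density with respect to $\mu_E$ that vanishes on a set of positive $\mu_E$-measure. We have not been able to prove the following common extension of Theorems \ref{thm1} and \ref{thm2}.

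\begin{conjecture}
Theorem \ref{thm2} holds for all stationary ergodic sequences of positive entropy.
\end{conjecture}

\section{Proofs}

We begin with two lemmas which say that the coefficients do not satisfy too many approximate linear relations.

\begin{lemma}\label{lem1}
Let $\{A_k\}_{k=0}^\infty$ be as in Theorem \ref{thm2}. There is $\eta>0$ such that for any $0\le\alpha<\beta\le1$, and any deterministic linear forms $\ell_{n,j}$ in $A_{j+1},\ldots,A_n$, we have with probability one that
\[
\max_{\alpha n\le j\le\beta n}|A_j-\ell_{n,j}|\ge\eta\quad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
Put $\cF_j=\sigma(A_j,A_{j+1},\ldots)$. Let $q_j$ be the supremum of the masses that the conditional distribution of $A_j$ given $\cF_{j+1}$ assigns to open disks of radius $\eta$. The sequence $\{q_j\}$ is stationary and ergodic. With positive probability the conditional distribution is not a point mass, so we can choose $\eta>0$ and $\theta\in(0,1)$ with $a:=\P(q_0\le\theta)>0$. For fixed $n$, the variable
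\[
W_j=\mathbf 1_{\{|A_j-\ell_{n,j}|<\eta\}}\,\theta^{-\mathbf 1_{\{q_j\le\theta\}}}
\]
is $\cF_j$-measurable, and $\E[W_j\mid\cF_{j+1}]\le1$. Successive conditioning gives $\E\big[\prod_{\alpha n\le j\le\beta n}W_j\big]\le1$. Let $N_n$ count the indices $j\in[\alpha n,\beta n]$ with $q_j\le\theta$. Then
\[
\P\Big(\max_{\alpha n\le j\le\beta n}|A_j-\ell_{n,j}|<\eta,\ \ N_n\ge a(\beta-\alpha)n/2\Big)\le\theta^{a(\beta-\alpha)n/2},
\]
which is summable. Since $N_n/n\to a(\beta-\alpha)$ a.s., the Borel--Cantelli lemma completes the proof.
\end{proof}

The second lemma needs the relative weak Pinsker theorem \cite[Theorem A]{Au}. It also needs a standard consequence of Talagrand's convex distance inequality \cite{Tal}, see \cite{Me} for this vector-valued form.

\medskip
\noindent{\bf Theorem A.} {\em Let $T$ be an ergodic automorphism of a standard probability space, let $\cY_0$ be an invariant $\sigma$-algebra, and let $\eps>0$. There are an invariant $\sigma$-algebra $\cY\supset\cY_0$ of relative entropy less than $\eps$ over $\cY_0$, and an i.i.d.\ sequence $\xi_k=\xi_0\circ T^k$, $k\in\Z$, independent of $\cY$, which together generate the whole $\sigma$-algebra.}

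\medskip
\noindent{\bf Theorem T.} {\em Let $U_1,\ldots,U_N$ be independent random vectors in $\C^\ell$ with $\|U_i\|\le D$. If $f$ is a convex $1$-Lipschitz function on $\C^{\ell N}$, then $f(U_1,\ldots,U_N)$ differs from its median by at least $x$ with probability at most $4\exp(-x^2/(16D^2))$.}

\medskip
Matrices acting on $\C^{n+1}$ are indexed by $0,\ldots,n$, and their entries are extended by zero to all other indices.

\begin{lemma}\label{lem2}
Let $\Pi_n$ be deterministic orthogonal projections on $\C^{n+1}$. Suppose that for every $l\in\Z$,
\begin{gather}
\sum_k|\Pi_n(k+l+1,k+1)-\Pi_n(k+l,k)|=o(n),\label{slow}\\
\lim_{n\to\infty}\frac1n\sum_k\Pi_n(k+l,k)=\int w^{-l}v(w)\,d\mu_\T(w),\label{symbol}
\end{gather}
where $v\in L^1(\mu_\T)$ is positive almost everywhere. If $\{A_k\}_{k=0}^\infty$ is stationary and ergodic with positive entropy, then
\[
\liminf_{n\to\infty}n^{-1/2}\,\|\Pi_n(A_0,\ldots,A_n)\|>0\quad\text{a.s.}
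\]
\end{lemma}

\begin{proof}
{\em Step 1: Splitting.} Extend the sequence to $k\in\Z$, and let $h\in(0,\infty]$ be its entropy. Choose $R_1<R_2<\cdots$ tending to infinity so fast that $Y_k=\min\{R_i:R_i\ge|A_k|\}$ has Shannon entropy less than $h$. Apply Theorem A to the $\sigma$-algebra generated by all $Y_k$, with $\eps$ so small that the entropy of $\cY$ is less than $h$. Then every $Y_k$ is $\cY$-measurable, but $A_0$ is not.

For $R>0$ and integers $s\ge0$, $\ell\ge1$, set
\[
X_k=A_k\mathbf 1_{\{Y_k\le R\}},\qquad X_k^s=\E[X_k\mid\cY,\xi_{k-s},\ldots,\xi_{k+s}],\qquad U_t=(X^s_t,\ldots,X^s_{t+\ell-1}).
\]
These coordinates are bounded by $R$, and $X_0^s\to X_0$ in $L^2$ as $s\to\infty$. Let $\Sigma_t$ be the conditional covariance matrix of $U_t$ given $\cY$. For $\kappa>0$, let $Q_t$ be the spectral projection of $\Sigma_t$ for the eigenvalues that are at least $\kappa$.

{\em Step 2: A uniform bound for the rank.} We claim that there are $R_0,s_0$, $\kappa>0$ and $b\in(0,1)$ such that
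\begin{equation}\label{rank}
\E[\tr Q_0]\ge b\ell\qquad\text{for all }R\ge R_0,\ s\ge s_0,\ \ell\ge1.
\end{equation}
Choose $R_0$ so that $\sigma^2:=\E\big|X_0-\E[X_0\mid\cY]\big|^2>0$ for $R=R_0$. Lowering $R$ to $R_0$ replaces a $\cY$-measurable set of rows and columns of $\Sigma_0$ by zeros. This cannot increase $\tr Q_0$, so it suffices to consider $R=R_0$.

Take $s_0$ with $\E|X_0-X_0^{s_0}|^2\le\sigma^2/8$, and let $U'$ and $\Sigma'$ denote $U_0$ and $\Sigma_0$ for $s=s_0$. Then $\E[\tr\Sigma']\ge7\sigma^2\ell/8$, and $\E\|U_0-U'\|^2\le\sigma^2\ell/8$ for $s\ge s_0$. The entries of $\Sigma'$ vanish at distance more than $2s_0$ from the diagonal, so that $\|\Sigma'\|\le C_0:=(4s_0+1)R_0^2$. Consequently,
\[
\tr\Sigma'=\tr(Q_0\Sigma')+\tr((I-Q_0)\Sigma')\le C_0\tr Q_0+2\kappa\ell+2\,\E\big[\|U_0-U'\|^2\mid\cY\big].
\]
Taking expectations, we obtain \eqref{rank} with $\kappa=\sigma^2/16$ and $b=\sigma^2/(2C_0)$.

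{\em Step 3: Choice of parameters.} Since $v>0$ a.e., we have
\[
\beta:=\inf\Big\{\int fv\,d\mu_\T:\ 0\le f\le1,\ \int f\,d\mu_\T\ge b\Big\}>0.
\]
Fix $R\ge R_0$ with $\P(Y_0>R)<\beta/6$. Then fix $s\ge s_0$, and finally $\ell\ge2s$, so large that
\[
\E|X_0-X_0^s|^2+2sR^2/\ell<\kappa\beta/100.
\]
For each residue $a$ modulo $p=\ell+2s$, consider the blocks $\{t,\ldots,t+\ell-1\}\subset\{0,\ldots,n\}$ with $t\equiv a$. Let $W^a\in\C^{n+1}$ equal $U_t$ on these blocks and zero elsewhere. Let $Q^a$ be the projection with the diagonal blocks $Q_t$ in the same positions. Given $\cY$, the blocks of $W^a$ are independent, and the covariance matrix of $W^a$ is at least $\kappa Q^a$. Write $X=(X_0,\ldots,X_n)$. By the ergodic theorem, almost surely
\begin{equation}\label{approx}
\max_a\|X-W^a\|^2\le\kappa\beta n/100\quad\text{for all large }n.
\end{equation}

{\em Step 4: Overlap of $\Pi_n$ and $Q^a$.} Suppose that $\{q_t\}$ is bounded, stationary and ergodic, and that $x_{n,t}$ are bounded numbers with $\sum_{t\le n}|x_{n,t+1}-x_{n,t}|=o(n)$. Then
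\[
\frac1n\sum_{t=0}^nx_{n,t}(q_t-\E q_0)\to0\quad\text{a.s.}
\]
Indeed, replacing $q_t$ by the mean of $q_t,\ldots,q_{t+N-1}$ changes this expression by $o(1)$. Its upper limit in modulus is then at most a constant times $\E|(q_1+\cdots+q_N)/N-\E q_0|$, which tends to zero as $N\to\infty$.

We apply this to the entries of $Q_t$. With $\overline Q=\E[Q_0]$, \eqref{slow} and \eqref{symbol} give almost surely
\[
\frac1n\sum_a\tr(\Pi_nQ^a)=\frac1n\sum_{t=0}^{n-\ell+1}\sum_{i,j=0}^{\ell-1}\Pi_n(t+i,t+j)\,Q_t(j,i)\longrightarrow\ell\int fv\,d\mu_\T,
\]
where $f(w)=\ell^{-1}\sum_{i,j}\overline Q(j,i)w^{j-i}$. Since $0\le\overline Q\le I$, we have $0\le f\le1$, while $\int f\,d\mu_\T\ge b$ by \eqref{rank}. Thus the limit is at least $\ell\beta$. As $p\le2\ell$, for every large $n$ there is a residue $a$ with $\tr(\Pi_nQ^a)\ge\beta n/3$.

{\em Step 5: Removal of the large coefficients.} Let $\Pi_n'$ project onto the vectors in the range of $\Pi_n$ that vanish at all $k$ with $Y_k>R$. This projection is $\cY$-measurable. Almost surely, $\Pi_n-\Pi_n'$ has rank at most $\beta n/6$ for large $n$. For the residue found in Step 4 we therefore have
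\[
\E\big[\|\Pi_n'W^a\|^2\mid\cY\big]\ge\kappa\tr(\Pi_n'Q^a)\ge\kappa\beta n/6.
\]
Apply Theorem T, conditionally on $\cY$, to $\|\Pi_n'W^a\|$ with $D=R\sqrt\ell$. It shows first that the median is within $O(1)$ of the root mean square. With $x=n^{1/4}$ and the Borel--Cantelli lemma, it then shows that $\|\Pi_n'W^a\|\ge\sqrt{\kappa\beta n/6}-O(n^{1/4})$ a.s. Finally, $\Pi_n'(A_0,\ldots,A_n)=\Pi_n'X$, so \eqref{approx} yields
\[
\|\Pi_n(A_0,\ldots,A_n)\|\ge\|\Pi_n'X\|\ge\Big(\frac1{\sqrt6}-\frac1{10}\Big)\sqrt{\kappa\beta n}-O(n^{1/4})\quad\text{a.s.}\qedhere
\]
\end{proof}

The next lemma gives the necessity statements. The idea of using one large coefficient of intermediate index comes from \cite{Da}.

\begin{lemma}\label{lem3}
Suppose that the basis satisfies \eqref{minimal}, and that $\{A_k\}_{k=0}^\infty$ are identically distributed and satisfy \eqref{quasi}. If $\E[\log^+|A_0|]=\infty$, then with positive probability $\tau_n$ does not converge to $\mu_E$.
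\end{lemma}

\begin{proof}
Put $H(x)=\P(\log^+|A_0|>x)$, and fix $K>0$. Let $n$ run over the powers of $2$. Define $x_n$ as the least $x\ge0$ with $H(x)\le1/(8Cn)$, and set $p_n=nH(x_n+Kn)$. We have $\sum p_n=\infty$. Otherwise $x_{2n}\le x_n+Kn$ for large $n$, so that $x_n=O(n)$. Then $\sum nH(K'n)<\infty$ for some $K'$, and the logarithmic moment would be finite.

Let $\cE_n$ be the event that for some $k\in[n,2n)$,
\[
|A_k|>e^{x_n+Kn}\qquad\text{and}\qquad|A_j|\le e^{x_n},\quad k<j\le4n.
\]
Different values of $k$ give disjoint events. Hence \eqref{quasi} implies that $p_n/2\le\P(\cE_n)\le p_n$, and that $\P(\cE_n\cap\cE_{n'})\le Cp_np_{n'}$ for $n\ne n'$. By the Kochen--Stone lemma \cite{KS}, infinitely many $\cE_n$ occur with probability at least $1/(4C)$.

Write $P_{4n}=\sum c_jz^j$. By \eqref{minimal}, both $|b_{j,k}|$ and $1/|b_{k,k}|$ are bounded by $e^{O(k+1)}$. So there is $C_1$, independent of $K$, such that on $\cE_n$
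\begin{equation}\label{big}
|c_k|\ge e^{x_n}(e^{Kn}C_1^{-n}-C_1^n)\qquad\text{and}\qquad\max_{j\ge3n}|c_j|\le e^{x_n}C_1^n.
\end{equation}
Fix $R\ge1$ with $E\subset\{|z|<R\}$. Suppose that $P_{4n}$ is divisible by a monic polynomial $q$ of degree $3n$ with all zeros in $|z|\le R$. The coefficients of $q$ are at most $(2R)^{3n}$ in modulus, and the first $n+1$ Laurent coefficients of $1/q$ at infinity are at most $(16R)^n$. The quotient is the polynomial part of $P_{4n}/q$, which involves only the $c_j$ with $j\ge3n$. Thus
\[
|c_k|\le(n+1)^2(2R)^{3n}(16R)^n\max_{j\ge3n}|c_j|.
\]
If $K$ is large enough, this contradicts \eqref{big}. Hence $\tau_{4n}(\{|z|\le R\})<3/4$ on $\cE_n$.
\end{proof}

We now describe how equidistribution can fail, using the following compactness theorem \cite[Theorem 4.1.9]{Ho}.

\medskip
\noindent{\bf Theorem H.} {\em A sequence of subharmonic functions $u_n$ on $\C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup\max_K(u_n-f)\le\max_K(u-f)$ for every compact $K$ and every $f\in C(K)$.}

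\begin{lemma}\label{lem4}
Assume \eqref{minimal}, and let $A_k$ be complex numbers, not all zero, with $\limsup|A_n|^{1/n}\le1$. If $\tau_n$ does not converge to $\mu_E$, then one of the following holds along a subsequence $\cN$.\\
\textup{(a)} There are $\eps,R_0>0$ such that on each compact subset of $\{|z|\ge R_0\}$ we have $|P_n|\le e^{n(g-\eps)}$ for all large $n\in\cN$.\\
\textup{(b)} The functions $\frac1n\log|P_n|$ converge in $L^1_{\rm loc}$ to a subharmonic function $u\le g$ such that $u=g$ in $\Omega$, and $u<0$ at some interior point of $\C\setminus\Omega$.
\end{lemma}

\begin{proof}
Since $\max_{k\le n}|A_k|\le e^{o(n)}$ and $g\ge0$, the functions $u_n=\frac1n\log|P_n|$ are locally uniformly bounded above, and $\limsup u_n\le g$. We have $\Delta u_n=2\pi\tau_n$ and $\Delta g=2\pi\mu_E$, and the mass of $\tau_n$ is at most one. Hence $u_n$ does not converge to $g$ in $L^1_{\rm loc}$. By Theorem H, some subsequence either tends to $-\infty$, which gives (a), or converges to a subharmonic function $u\le g$ different from $g$.

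The function $u-g\le0$ is subharmonic in $\Omega$, with a removable singularity at infinity. If it does not vanish identically, then by the maximum principle it is at most $-2\eps<0$ on some set $\{|z|\ge R_0\}$, and (a) follows from Theorem H. If $u=g$ in $\Omega$, then $u\ge0$ on $\partial\Omega$ by upper semicontinuity. So $u=g$ almost everywhere on $\overline\Omega$, and (b) holds.
\end{proof}

In the next three lemmas, $G\ni0$ is an arbitrary Jordan domain and the basis is admissible. We put $c=\capa(E)$, $M=\max_E|z|$, $\Psi=\Phi^{-1}$ and $L_R=\{|\Phi|=R\}$. Recall that $\Phi$ extends to a homeomorphism of $L$ onto $\T$ that carries $\mu_E$ to $\mu_\T$. By the Walsh--Lebesgue theorem, harmonic polynomials are dense in $C(L)$.

For $p=\sum a_kB_k$, define $\|p\|=(\sum|a_k|^2)^{1/2}$. Then
\begin{equation}\label{norms}
C_2^{-1}\|p\|\le\|p\|_E\le e^{o(n)}\|p\|,\qquad\deg p\le n.
\end{equation}
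For an orthonormal basis this is the Bernstein--Markov property. For the Faber basis, $a_k$ is the $k$-th Fourier coefficient of $p\circ\Psi$, and $\|F_k\|_E\le e^{o(k)}$ by Cauchy's formula on $L_R$ with $R\downarrow1$, see \cite{Su}. Admissible bases satisfy \eqref{minimal}. This follows from \eqref{norms}, the Bernstein--Walsh inequality, and the estimate $1/b_{k,k}\le\|c^kF_k\|\le c^ke^{o(k)}$.

\begin{lemma}\label{lem5}
Let $\{A_k\}_{k=0}^\infty$ be non-trivial, stationary and ergodic, and assume \eqref{growth}. Then, almost surely on the event that $\tau_n$ does not converge to $\mu_E$, we have $\delta_0\omega\le\mu_E$ for some $\delta_0>0$, and there is a subsequence $\cN$ such that
\begin{equation}\label{small}
\limsup_{n\in\cN}\|P_n\|_K^{1/n}<1\quad\text{for every compact }K\subset G.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\P(|A_0|>\eta)>0$. By the ergodic theorem, almost surely, for every $\delta\in(0,1)$ and all large $n$ there is $j\in[(1-\delta)n,n]$ with $|A_j|>\eta$.

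Suppose that case (a) of Lemma \ref{lem4} occurs, and expand $P_n=\sum a_jF_j$. For a large fixed $R$ we have
\[
|a_j|\le R^{-j}\|P_n\|_{L_R}\le R^{n-j}e^{-\eps n}.
\]
If $\delta$ is small, then $p=\sum_{j\ge(1-\delta)n}a_jF_j$ satisfies $\|p\|_E\to0$ along $\cN$. The coefficients of $p$ and $P_n$ in the basis $\{B_j\}$ agree for $j\ge(1-\delta)n$. So these $A_j$ tend to zero uniformly by \eqref{norms}, which is a contradiction.

Thus case (b) occurs. The maximum principle gives $u<0$ throughout $G$, and Theorem H gives \eqref{small}. Since $u=g$ in $\Omega$, the measure $\tau=\Delta u/(2\pi)$ is supported on $E$, and
\[
u(z)=\int\log|z-t|\,d\tau(t)-\log c,\qquad\int t^j\,d\tau=\int t^j\,d\mu_E,\quad j\ge0.
\]
Hence $\int f\,d\tau=\int f\,d\mu_E$ for all $f\in C(E)$ that are harmonic in $G$. If $\tau(G)=0$, then $\tau=\mu_E$ and $u=g$, which is not the case. So $\tau$ charges a compact subset of $G$. By Harnack's inequality, there is $\delta_0>0$ such that
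\[
\int f\,d\mu_E=\int f\,d\tau\ge\delta_0f(0)=\delta_0\int f\,d\omega
\]
for all such $f\ge0$.
\end{proof}

It remains to study the polynomials with a zero of high order at the origin. We treat both kinds of admissible bases in one Hilbert space $\mathcal H$ with an orthonormal system $\{e_k\}_{k=0}^\infty$. For an orthonormal basis, take $\mathcal H=L^2(\mu)$ and $e_k=B_k$. For the Faber basis, take $\mathcal H=L^2(\mu_E)$ and $e_k=\Phi^k$. Functions in $C(E)$ act on $\mathcal H$ by multiplication.

Let $\iota$ be the linear isometry that takes $B_k$ to $e_k$, and let $\pi$ project onto the closed span of all $e_k$. There is a linear functional $\lambda$ such that
\begin{equation}\label{model}
\iota(zp)=\pi z\,\iota p+\lambda(p)e_0,\qquad|\lambda(p)|\le c\sqrt{\deg p}\ \|p\|,\qquad\|(I-\pi)z\pi\|_{\HS}\le c,
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. In the orthonormal case, $\lambda=0$ and $(I-\pi)z\pi=0$. In the Faber case, write $\Psi(w)=cw+\sum_{j\ge0}\psi_jw^{-j}$. Then \eqref{model} follows, with $\lambda(F_k)=k\psi_k$, from the classical recurrence
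\[
zF_k=cF_{k+1}+\sum_{j=0}^k\psi_jF_{k-j}+k\psi_k
\]
and the area theorem $\sum j|\psi_j|^2\le c^2$.

Let $J_{n,m}$ be the space of polynomials of degree at most $n$ that are divisible by $z^m$, and let $\pi_{n,m}$ be the orthogonal projection of $\mathcal H$ onto $\iota J_{n,m}$. For orthonormal bases and $m=0$, the limit \eqref{trace} below is known \cite{BL}. The comparison of traces in its proof follows an idea of Simon \cite{Si1}.

\begin{lemma}\label{lem6}
Let $0\le\delta<1$ satisfy $\delta\omega\le\mu_E$, and let $m=\lfloor\delta n\rfloor$. Then for every $\varphi\in C(E)$,
\begin{gather}
\|\pi_{n,m}\varphi-\varphi\,\pi_{n,m}\|_{\HS}^2=o(n),\label{comm}\\
\lim_{n\to\infty}\frac1n\tr(\varphi\,\pi_{n,m})=\int\varphi\,d(\mu_E-\delta\omega).\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
Write $V=\pi_{n,m}$. By \eqref{model}, the operator $(I-V)\pi zV$ vanishes on $\iota(J_{n-1,m}\cap\ker\lambda)$. So it has rank at most two, and its norm is at most $M$. Hence $\|(I-V)zV\|_{\HS}=O(1)$. Multiplication by $z$ is normal and $V$ has finite rank, so that
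\[
\|(I-V)\bar zV\|_{\HS}^2=\|zV\|_{\HS}^2-\|VzV\|_{\HS}^2=\|(I-V)zV\|_{\HS}^2.
\]
Thus the left side of \eqref{comm} is $O(1)$ when $\varphi$ is a polynomial in $z$ and $\bar z$. It is always at most $4(n+1)\|\varphi\|_E^2$, so \eqref{comm} follows by uniform approximation.

Let $\nu$ be a weak limit point of the positive measures $\varphi\mapsto\frac1n\tr(\varphi V)$. Its mass is $1-\delta$. We check that it is supported on $L$, which is clear in the Faber case. In the orthonormal case, fix a compact set $K\subset G$ and $\gamma\in(0,1)$. By the Schwarz lemma and \eqref{norms}, unit vectors in $J_{n,\lfloor\gamma n\rfloor}$ are exponentially small on $K$. This space has codimension at most $\gamma n$ in $J_{n,0}$. Hence $\tr(\mathbf 1_KV)\le\tr(\mathbf 1_K\pi_{n,0})\le\gamma n+o(1)$, and so $\nu(G)=0$.

Next, let $p_n$ be the monic polynomial of degree $n+1$ that is divisible by $z^m$ and has the least norm $\|\cdot\|$. We compare it with monic polynomials $q_n$ that have $m$ zeros at the origin and $n+1-m$ zeros on $L$. Choose the latter zeros so that their counting measures, divided by $n+1$, tend to $\mu_E-\delta\omega$. Since $\int\log|z-t|\,d\omega(t)=\log|z|$ in $\Omega$, we have $|q_n|^{1/n}\to cR$ uniformly on $L_R$ for each $R>1$. Thus $\|q_n\|_E\le c^ne^{o(n)}$, and \eqref{norms} gives $\|p_n\|_E\le c^ne^{o(n)}$. The function
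\[
h_n=\frac1{n+1}\log|p_n|-g-\log c
\]
is subharmonic in $\Omega$, is at most $o(1)$ there, and vanishes at infinity. Its mean over the circle $\Gamma=\{|\zeta|=M+1\}$ is therefore non-negative, and it follows that $h_n\to0$ in $L^1(\Gamma)$.

Let $Z$ be the operator on $J_{n,m}$ that multiplies by $z$ and then projects orthogonally onto $J_{n,m}$. As $p_n\perp J_{n,m}$, this is multiplication by $z$ modulo $p_n$. Hence $p_n(\zeta)=\zeta^m\det(\zeta-Z)$. Let $N=VzV$, considered on $\iota J_{n,m}$, so that $\|N\|\le M$. By \eqref{model}, $\iota Z\iota^{-1}-N$ has rank at most one and norm at most $c\sqrt n$. Therefore
\[
|p_n(\zeta)|\le(1+c\sqrt n)\,|\zeta^m\det(\zeta-N)|,\qquad\zeta\in\Gamma.
\]
Consequently, the function
\[
\frac{\log|\zeta^m\det(\zeta-N)|}{n+1}-g(\zeta)-\log c
=-\operatorname{Re}\sum_{j=1}^\infty\frac1{j\zeta^j}\Big(\frac{\tr N^j}{n+1}-\int t^j\,d\mu_E\Big)
\]
is at least $h_n-o(1)$ on $\Gamma$. It has mean zero on $\Gamma$, so it also tends to zero in $L^1(\Gamma)$. Thus $\frac1n\tr N^j\to\int t^j\,d\mu_E$ for $j\ge1$.

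By \eqref{comm}, $\tr(z^jV)=\tr N^j+o(n)$. Also $\int t^j\,d\omega=0$ for $j\ge1$. So the probability measures $\nu+\delta\omega$ and $\mu_E$ on $L$ agree on harmonic polynomials, and hence they coincide.
\end{proof}

Let $\chi\in C(E)$ be an extension of $1/\Phi$ from $L$ with $|\chi|\le1$. We show that $\chi$ acts on average as the backward shift. This is a planar version of the Ces\`aro--Nevai property of regular measures \cite{Si2}. See \cite{Sim} for the connection between such statements and ratio asymptotics.

\begin{lemma}\label{lem7}
We have $\sum_{k=0}^n\|\chi e_{k+1}-e_k\|^2=o(n)$.
\end{lemma}

\begin{proof}
In the Faber case every term is zero, so assume that $e_k=B_k$. Fix $\eta>0$. As a function of $1/z$, the ratio $z/\Phi(z)$ is holomorphic in a bounded Jordan domain and continuous on its closure. Its value at $z=\infty$ is $c$. By Walsh's approximation theorem, there is a polynomial $S$ with $S(0)=c$ and $|S(1/z)/z-\chi(z)|\le\eta$ on $L$. Put $d=\deg S+1$ and $q(z)=z^{d-1}S(1/z)/(1+\eta)$. Then $q$ has degree $d-1$ and leading coefficient $c/(1+\eta)$, and
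\[
|q|\le|z|^d,\qquad|q-\chi z^d|\le2\eta|z|^d\qquad\text{on }L.
\]
The weight $W=\max\{|z|^d,\,|q|,\,\operatorname{dist}(0,L)^d\}^2$ is positive and continuous on $E$, and it equals $|z|^{2d}$ on $L$. Let $D_k$ be the orthonormal polynomials of the Bernstein--Markov measure $W\,d\mu$. Denote the leading coefficients of $B_k$ and $D_k$ by $\gamma_k$ and $\gamma_k'$.

Let $T_n$ be the compression of $W$ to the range of $\pi_{n,0}$. Its spectrum lies in $[\min W,\max W]$. Lemma \ref{lem6} with $\delta=0$ gives $\frac1n\tr T_n^j\to\int W^j\,d\mu_E$ for all $j$. Approximating the logarithm by polynomials, we obtain
\[
\frac2n\sum_{k=0}^n\log\frac{\gamma_k}{\gamma_k'}=\frac1n\log\det T_n\longrightarrow\int\log W\,d\mu_E=2d\log c.
\]
The polynomials $z^dD_k$ and $qD_k$ have norm at most one in $L^2(\mu)$, and
\[
\langle z^dD_k,B_{k+d}\rangle=\frac{\gamma_k'}{\gamma_{k+d}},\qquad
\langle qD_k,B_{k+d-1}\rangle=\frac c{1+\eta}\,\frac{\gamma_k'}{\gamma_{k+d-1}}.
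\]
Since $\gamma_k^{1/k}\to1/c$, the geometric means of these inner products over $k\le n$ tend to $1$ and $1/(1+\eta)$, respectively. By the inequality of arithmetic and geometric means,
\[
\sum_{k=0}^n\|z^dD_k-B_{k+d}\|^2=o(n),\qquad\sum_{k=0}^n\|qD_k-B_{k+d-1}\|^2\le2\eta n+o(n).
\]
Moreover, \eqref{trace} for the measure $W\,d\mu$ and $\delta=0$ gives
\[
\frac1n\sum_{k=0}^n\|(q-\chi z^d)D_k\|_{L^2(\mu)}^2\longrightarrow\int\frac{|q-\chi z^d|^2}W\,d\mu_E\le4\eta^2.
\]
Combining the three estimates, we find that
\[
\limsup_{n\to\infty}\frac1n\sum_{k=0}^n\|\chi B_{k+d}-B_{k+d-1}\|^2\le6\eta+12\eta^2.
\]
The left side does not depend on $d$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Necessity follows from Lemma \ref{lem3}, so assume \eqref{growth}. Let $\delta\in(0,1)$ satisfy $\delta\omega\le\mu_E$, and put $m=\lfloor\delta n\rfloor$. Define $\Pi_n=\pi_{n,0}-\pi_{n,m}$, with matrix entries $\Pi_n(j,k)=\langle\Pi_ne_k,e_j\rangle$. We verify the hypotheses of Lemma \ref{lem2}. It suffices to consider $l\ge0$, since $\Pi_n$ is self-adjoint.

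Write $x_k\approx y_k$ if $\sum_{k=0}^n\|x_k-y_k\|=o(n)$. Lemma \ref{lem7} gives $\chi e_{k+1}\approx e_k$. We also have $\bar\chi e_k\approx e_{k+1}$, because
\[
\|\bar\chi e_k-e_{k+1}\|^2\le2-2\operatorname{Re}\langle e_k,\chi e_{k+1}\rangle\le2\|\chi e_{k+1}-e_k\|.
\]
By \eqref{comm}, $\Pi_n\chi e_{k+1}\approx\chi\Pi_ne_{k+1}$. Hence
\[
\Pi_n(k+l,k)\approx\langle\Pi_n\chi e_{k+1},e_{k+l}\rangle\approx\langle\Pi_ne_{k+1},\bar\chi e_{k+l}\rangle\approx\Pi_n(k+l+1,k+1),
\]
which is \eqref{slow}. Since $e_{k+l}\approx\bar\chi^{\,l}e_k$, we get from \eqref{trace} that
\[
\frac1n\sum_k\Pi_n(k+l,k)=\frac1n\tr(\chi^l\Pi_n)+o(1)\longrightarrow\delta\int\Phi^{-l}\,d\omega.
\]
This is \eqref{symbol} with $v=\delta\,(d\omega/d\mu_E)\circ\Psi$. On a rectifiable curve, both $\omega$ and $\mu_E$ are equivalent to arclength by the theorem of F.\ and M.\ Riesz. Thus $v>0$ a.e. By Lemma \ref{lem2}, with probability one,
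\begin{equation}\label{far}
\|\Pi_n\iota P_n\|\to\infty\quad\text{for every rational }\delta\in(0,1)\text{ with }\delta\omega\le\mu_E.
\end{equation}

Consider an outcome for which \eqref{far} and the conclusion of Lemma \ref{lem5} hold, and suppose that $\tau_n$ does not converge to $\mu_E$. Then $\delta_0\omega\le\mu_E$ for some $\delta_0>0$. Furthermore, $|P_n|\le e^{-\eps n}$ on a closed disk $\{|z|\le r\}\subset G$ for all large $n\in\cN$. Choose a rational $\delta\in(0,\delta_0)$ with $\delta\log(M/r)<\eps$. Let $t_n$ be the sum of the terms of $P_n$ of degree less than $m$. Then $P_n-t_n\in J_{n,m}$, so \eqref{norms} and Cauchy's estimates give
\[
\|\Pi_n\iota P_n\|=\|\Pi_n\iota t_n\|\le C_2\|t_n\|_E\le C_2\,m\,(M/r)^me^{-\eps n}\to0,\qquad n\in\cN.
\]
This contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again, only sufficiency needs a proof. For each $z_0\in\C$, the quantity
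\[
R_{n,j}(z_0):=\frac{P_n^{(j)}(z_0)}{j!\,b_{j,j}}=A_j+\sum_{k=j+1}^n\frac{B_k^{(j)}(z_0)}{j!\,b_{j,j}}\,A_k
\]
has the form considered in Lemma \ref{lem1}. Thus, with probability one,
\begin{equation}\label{taylor}
\liminf_{n\to\infty}\ \max_{\alpha n\le j\le\beta n}|R_{n,j}(z_0)|>0
\end{equation}
for all rational $0\le\alpha<\beta\le1$ and all $z_0$ with rational coordinates. We show that this excludes both cases of Lemma \ref{lem4}. Put $c=\capa(E)$, and note that $|b_{j,j}|\ge c^{-j}e^{-o(n)}$ uniformly for $j\le n$.

In case (a), choose $R$ so large that $g\le\log(R/c)+\eps/2$ on $|z|=R$. Cauchy's estimates give
\[
|R_{n,j}(0)|\le(R/c)^{n-j}e^{-\eps n/2+o(n)},\qquad n\in\cN.
\]
This contradicts \eqref{taylor} with $\beta=1$ and $\alpha$ close to $1$.

In case (b), upper semicontinuity of $u$ and Theorem H provide $\eps>0$ and a disk $\{|z-z_0|\le r\}$ with rational center on which $|P_n|\le e^{-\eps n}$ for large $n\in\cN$. Hence $|R_{n,j}(z_0)|\le(c/r)^je^{-\eps n+o(n)}$. This contradicts \eqref{taylor} with $\alpha=0$ and $\beta$ small.
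\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (ii) is immediate from Lemma \ref{lem5}. For part (i), let $L$ be analytic. For each $k$ there is a function $f_k$, holomorphic near $L$, such that
\[
A_k=\int_LP_n(z)f_k(z)\,dz,\qquad n\ge k.
\]
In the Faber case, $f_k=\Phi'\Phi^{-k-1}/(2\pi i)$. In the Szeg\H{o} case, $f_k$ is the continuation of the real analytic function $\overline{B_k}\,|dz|/dz$ from $L$. In the Bergman case, by Green's formula, $f_k$ is the continuation from $L$ of $\overline{I_k}/(2i)$, where $I_k'=B_k$. Moving the contour into $G$, we see that \eqref{small} would force $A_k=0$ for all $k$. So Lemma \ref{lem5} shows that \eqref{growth} is sufficient.

Suppose that \eqref{growth} fails. Tanny's zero-one law \cite{Tan} states that for a non-negative stationary ergodic sequence $\{X_n\}$, the upper limit of $X_n/n$ is either $0$ a.s.\ or $\infty$ a.s. Hence $\limsup|A_n|^{1/n}=\infty$ a.s., and the Rouch\'e argument of \cite{IZ,PR1} applies. We recall it briefly.

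For a fixed $\rho<1$ close to $1$, the continuation of $\Phi$ has a level curve $L_\rho\subset G$ on which $|B_k|\le c_1\sigma_k\rho^k$. Here $\sigma_k=\sqrt{k+1}$ for the Bergman basis, and $\sigma_k=1$ for the other two. For large $k$, we also have $|B_k|\ge c_2\sigma_k\rho^k$ on $L_\rho$, and all zeros of $B_k$ lie inside $L_\rho$, see \cite{PR1}. Take a subsequence along which $t_n:=|A_n|^{1/n}=\max_{1\le k\le n}|A_k|^{1/k}\to\infty$. For large $n$ in this subsequence, we have on $L_\rho$
\[
|P_{n-1}|\le c_1\sigma_n\Big(|A_0|+\sum_{k=1}^{n-1}(t_n\rho)^k\Big)<c_2\sigma_n(t_n\rho)^n\le|A_nB_n|.
\]
Thus all zeros of $P_n$ lie inside $L_\rho$, and $\tau_n$ does not converge to $\mu_E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
Here $\Psi(w)=w+1/(2w^2)$, which is injective on $|w|\ge1$, and $\capa(E)=1$. The generating function of the Faber polynomials is $\Psi'(w)/(\Psi(w)-z)=\sum_{k\ge0}F_k(z)w^{-k-1}$. Multiplying it by $w/(w-1)$, we obtain for large $|w|$ that
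\[
\sum_{n=0}^\infty\frac{P_n(z)}{w^{n+1}}=\frac{w\,\Psi'(w)}{(w-1)(\Psi(w)-z)}.
\]
Since $\Psi'(w)=1-w^{-3}$ vanishes at $w=1$, the singularity there is removable. Fix a closed disk $D\subset G$. There is $r<1$ such that the right side is holomorphic and bounded in $|w|\ge r$, uniformly for $z\in D$. Hence $\|P_n\|_D=O(r^n)$.

Let $f(t)$ be the area mean of $\log|z-t|$ over $z\in D$. This function is continuous and bounded below, and $\int f\,d\mu_E=\log\capa(E)=0$. The polynomial $P_n$ is monic of degree $n$, so that $\int f\,d\tau_n\le\log r+o(1)$. Therefore no subsequence of $\tau_n$ converges weakly to $\mu_E$.

The Faber polynomials of $e^{i\alpha}G$ are $e^{ik\alpha}F_k(e^{-i\alpha}z)$. Let $\alpha/\pi$ be irrational, let $\zeta$ be uniformly distributed on $\T$, and put $A_k=\zeta e^{-ik\alpha}$. This sequence is stationary and ergodic. The corresponding random polynomial is $\zeta\sum_{k=0}^nF_k(e^{-i\alpha}z)$, whose zeros are rotations of those just considered.
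\end{proof}

\end{document}
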